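\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\title{Parameterized complexity of {\sc Topological Bandwidth}\\ of Cacti with Maximum Degree Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The topological bandwidth of a graph is the smallest bandwidth of any of its subdivisions. Since 1985 it has been known that $O(|G|^k)$ time suffices to decide whether it is at most $k$. We prove that this problem, with parameter $k$, is XNLP-complete, and hence $W[t]$-hard for every $t$, already for cacti of maximum degree four. Under the Exponential Time Hypothesis, it has no $f(k)|G|^{o(k)}$ time algorithm on these graphs. Both the cycles and the vertices of degree four are needed: known results give non-uniform fixed parameter algorithms for forests and for graphs of maximum degree three. We also prove that the problem is NP-hard for cacti of bounded pathwidth.
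\end{abstract}

\section{Introduction}
{\sc Topological Bandwidth} is a graph layout problem that goes back to the early 1980s. Its input is a graph $G$ and an integer $k$. We may subdivide the edges of $G$ as often as we like. We must then give the vertices distinct integers, such that those of adjacent vertices differ by at most $k$. Makedon, Papadimitriou and Sudborough~\cite{MPS} proved that the problem is NP-complete, also for maximum degree three, and that it can be solved in $O(|G|^k)$ time for each fixed $k\geq 2$. Chung~\cite{Chung} studied the parameter on trees, and Chung and Seymour~\cite{CS} described the subgraphs that force it to be large.

We ask whether $k$ can be removed from the exponent. The two closest problems suggest opposite answers. Topological bandwidth and cutwidth are bounded by functions of each other, and {\sc Cutwidth} is fixed parameter tractable. This gives a parameterized approximation algorithm for {\sc Topological Bandwidth}; see \cite{Marx,JLP}. On the other hand, {\sc Bandwidth}, where subdividing is not allowed, is $W[t]$-hard for all $t$. This was announced in \cite{BFH}, and proved for caterpillars by Bodlaender~\cite{Bod}. Bodlaender, Groenland, Nederlof and Swennenhuis~\cite{BGNS} later showed that {\sc Bandwidth} is XNLP-complete. Dregi and Lokshtanov~\cite{DL} excluded $f(k)|G|^{o(k)}$ time algorithms for it under the Exponential Time Hypothesis (ETH), and Chudnovsky, Lokshtanov and Nevo~\cite{CLN} recently gave a parameterized approximation algorithm. For {\sc Topological Bandwidth}, we know of no published proof of $W[1]$-hardness, and of no earlier result that determines its complexity class or the best possible exponent.

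This paper settles both points. {\sc Topological Bandwidth} is XNLP-complete (Theorem~\ref{thm:main}), and under ETH the exponent of the algorithm from \cite{MPS} is optimal up to a constant factor (Theorem~\ref{thm:eth}). Both results hold for cacti of maximum degree four, so in particular for outerplanar graphs.

There is little room for further restriction. A theorem of Liu and Thomas~\cite{LT} implies that the problem is non-uniformly fixed parameter tractable on graphs that do not contain a long chain of cycles (Proposition~\ref{prop:fpt}). This covers forests and graphs of maximum degree three. It also shows that the trees used in the hardness proofs for {\sc Bandwidth} cannot serve here on their own.

Our proof builds on the main idea of \cite{Bod}. There, a \emph{floor} fixes how much room is available at each place. Paths that run along the floor encode numbers by their shifts, and heavy vertices force these paths to reach the end of the floor. Two barriers and a \emph{filler path} make the count of positions exact. With subdivisions, that count fails, because the layout can be made arbitrarily long. The new ingredient is a family of nested chains of cycles that leaves a bounded total amount of room, however far it is stretched. A filler path takes up nearly all spare room, so that almost no subdivision vertices fit elsewhere.

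Several other ingredients also have earlier sources. Barriers go back to Monien~\cite{Monien}. Threads with knots that fit only in gaps of the floor are used by Dregi and Lokshtanov~\cite{DL}. The counter machines from which we reduce are from \cite{BGNS}. The lower bound in Lemma~\ref{lem:trees} is the three-branch argument from graph searching~\cite{Parsons}.

Section~\ref{sec:def} contains the definitions. Section~\ref{sec:relaxed} proves an intermediate result, on layouts of trees in which small errors are allowed. Section~\ref{sec:cacti} transfers it to the topological bandwidth of cacti. Section~\ref{sec:main} proves membership in XNLP and derives the main theorems, and Section~\ref{sec:concl} lists some questions.

\section{Definitions}
\label{sec:def}
Graphs are simple and undirected. A \emph{cactus} is a connected graph in which every edge lies on at most one cycle. A \emph{hair} of length $\ell$ at a vertex $v$ is a path with $\ell$ new vertices, one end of which is made adjacent to $v$.

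A \emph{layout} of a graph $G$ is an injective function $f:V(G)\to{\bf Z}$. We call $f(v)$ the \emph{position} of $v$, and we often identify a vertex with its position. The \emph{length} of an edge $vw$ is $|f(v)-f(w)|$, and the \emph{bandwidth} of $f$ is the maximum length of an edge. Closing up unused positions makes no edge longer, and gives a \emph{linear ordering}, that is, a layout onto $\{1,\ldots,|V(G)|\}$. The \emph{topological bandwidth} ${\rm tb}(G)$ is the minimum bandwidth of a layout of a subdivision of $G$.

To describe a layout of bandwidth $b$, we call position $bx+\ell$, with $1\leq \ell\leq b$, \emph{lane $\ell$ of round $x$}. An edge has length at most $b$ if it lies inside one round, or if it joins lane $\ell$ of round $x$ to a lane $\ell'\leq \ell$ of round $x+1$.

Let $H$ be a tree and $m$ a positive integer. An \emph{$m$-relaxed layout} of $H$ is a function $g:V(H)\to{\bf R}$ with the following properties.
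\begin{itemize}
\item[(R1)] $|g(v)-g(w)|\leq {\rm dist}_H(v,w)+m$ for all vertices $v,w$.
\item[(R2)] For all $x\geq 0$, at most $m(x+2)$ vertices are mapped to any closed interval of length $x$.
\end{itemize}

XNLP is the class of parameterized problems that a nondeterministic algorithm can solve in $f(k)n^{O(1)}$ time and simultaneously $f(k)\log n$ space, for a computable function $f$~\cite{EST,BGNS}. Here $n$ is the input size. Hardness is with respect to parameterized reductions that use $O(f(k)+\log n)$ space. Every XNLP-hard problem is $W[t]$-hard for all $t$~\cite{BGNS}. We use two problems.

\begin{verse}
{\sc Topological Bandwidth}\\
{\bf Given:} A graph $G$ and a positive integer $k$.\\
{\bf Parameter:} $k$.\\
{\bf Question:} Is ${\rm tb}(G)\leq k$?
\end{verse}

\begin{verse}
{\sc Accepting NNCCM}\\
{\bf Given:} Positive integers $r$ and $n$ in unary, and \emph{checks} $s_1,\ldots,s_T$. Each check is a tuple $(i,i',\alpha,\alpha')$ with $i,i'\in\{1,\ldots,r\}$ and $\alpha,\alpha'\in\{0,\ldots,n\}$.\\
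{\bf Parameter:} $r$.\\
{\bf Question:} Are there integers $0\leq c_i(1)\leq\cdots\leq c_i(T)\leq n$, for $1\leq i\leq r$, such that no check $s_t=(i,i',\alpha,\alpha')$ has both $c_i(t)=\alpha$ and $c_{i'}(t)=\alpha'$?
\end{verse}

The abbreviation stands for nondeterministic nondecreasing checking counter machine. We view $c_i(t)$ as the value of counter $i$ at time $t$, and say that the machine \emph{accepts} if the answer is yes.

\begin{theorem}[Bodlaender, Groenland, Nederlof and Swennenhuis \cite{BGNS}]
\label{thm:nnccm}
{\sc Accepting NNCCM} is XNLP-complete.
\end{theorem}

\section{Hardness of relaxed layouts of trees}
\label{sec:relaxed}

The cactus in Section~\ref{sec:cacti} controls a tree only up to small errors. We therefore need a reduction that tolerates such errors.

\begin{theorem}
\label{thm:tree}
Let an instance of {\sc Accepting NNCCM} with $r$ counters be given, and let $m=200(r+5)$. In logarithmic space, one can construct a tree $H$ of maximum degree four, with a root of degree two, such that the following holds.
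\begin{enumerate}
\item If $H$ has an $m$-relaxed layout, then the machine accepts.
\item If the machine accepts, then $H$ has a linear ordering of bandwidth at most $m-2$ that starts with the root.
\end{enumerate}
\end{theorem}

\subsection{Intuition and techniques}
The tree consists of a floor and one \emph{thread} for each counter. Along the floor, \emph{walls} with long hairs alternate with \emph{gaps}. Each thread ends in a \emph{head}, which is as heavy as a wall and fits only beyond the end of the floor. So every thread passes every wall of the part of the floor that encodes the checks.

A thread carries \emph{knots} at regular distances. A knot does not fit in a wall, so the thread leaves a knot in every gap. If knot $j+\alpha$ lies in gap $j$, then the counter has value $\alpha$ at that point. The thread can increase this value by folding, but it cannot decrease it. For each check, we make two knots heavier, and we give one gap room for only one of them.

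Walls, gaps and knots are so long that the errors in (R1) and (R2) hardly affect them. The errors do not accumulate along the floor, because each wall separates the knots anew.

\subsection{Proof of Theorem~\ref{thm:tree}}

\paragraph{Constants and zones}
Set
\[
\omega=m-r-5,\qquad a=40m^2,\qquad j_t=t(rn+1)\quad(0\leq t\leq T+1),
\]
\[
J=j_{T+1}+1,\qquad e_i=J+i(n+1)\quad (1\leq i\leq r).
\]
Note that $\omega=0.995m\geq 150(r+1)$. We partition the integers into the zones
\[
A_j=\{x : 5aj-2a<x\leq 5aj+2a\},\qquad Z_j=\{x: 5aj+2a<x\leq 5aj+3a\},
\]
for $j\in{\bf Z}$. Thus $|A_j|=4a$ and $|Z_j|=a$.

\paragraph{The floor}
The floor is a path with vertices $p_x$, for $\min A_{-2e_r}\leq x\leq \max A_J$. Its first vertex is the root of $H$. \emph{Wall $j$} is the set $\{p_x: x\in A_j\}$, and its \emph{center} is $p_{5aj}$. \emph{Gap $j$} is the set $\{p_x:x\in Z_j\}$. The gaps $j_1,\ldots,j_{T+1}$ are the \emph{check gaps}.
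\begin{itemize}
\item Each vertex of a wall gets a hair of length $\omega$.
\item Each vertex of a check gap gets a hair of length $\omega-50(r+1)$.
\end{itemize}

\paragraph{The threads}
For $1\leq i\leq r$, thread $i$ is a path with vertices $q_{i,x}$, for $0\leq x\leq\max A_{e_i}$. Its \emph{head} is the set $\{q_{i,x}:x\in A_{e_i}\}$, with center $q_{i,5ae_i}$. For $0\leq h<e_i$, its \emph{knot $h$} is the set $\{q_{i,x}:x\in Z_h\}$, with center $y_{i,h}=q_{i,5ah+5a/2}$.

We put \emph{marks} on the knots. For each check $s_t=(i,i',\alpha,\alpha')$, we put one mark on knot $j_t+\alpha$ of thread $i$, and one on knot $j_t+\alpha'$ of thread $i'$. In addition, every knot $h>j_{T+1}+n$ gets two marks. The ranges $\{j_t,\ldots,j_t+n\}$ are pairwise disjoint, so no knot has more than two marks.
\begin{itemize}
\item Each vertex of a head gets a hair of length $\omega$.
\item Each vertex of a knot with $\mu$ marks gets a hair of length $50(1+\mu)$.
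\end{itemize}

Finally, we add the edges of the path $p_0,q_{1,0},q_{2,0},\ldots,q_{r,0}$. This completes $H$. We call the floor and the threads together the \emph{skeleton}. The vertex $p_0$ has degree four, and all other vertices have degree at most three. The tree has polynomial size, and can be written down with a constant number of counters.

\paragraph{Correctness proof}

\begin{lemma}
\label{lem:treesound}
If $H$ has an $m$-relaxed layout, then the machine accepts.
\end{lemma}

\begin{proof}
Let $g$ be such a layout. We work with $\gamma=g/a$, and all locations in this proof refer to $\gamma$. The \emph{mass} of a set of vertices is its size divided by $a$. Let $\varepsilon=2m/a$, so that $m\varepsilon=1/20$. All hairs are shorter than $m$, so (R1) and (R2) give the following.
\begin{itemize}
\item[(P1)] If $v$ and $v'$ are skeleton vertices at distance at most $da$, and $w$ is $v'$ or lies on the hair of $v'$, then $|\gamma(w)-\gamma(v)|\leq d+\varepsilon$.
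\item[(P2)] The vertices in a closed interval of length $x$ have mass at most $mx+\varepsilon$.
\end{itemize}
In particular, the hairs of a wall or head have mass $4\omega$, and lie within $2+\varepsilon$ of its center. The hairs of a knot with $\mu$ marks have mass $50(1+\mu)$, and lie within $0.5+\varepsilon$ of its center. Write $\zeta_j=\gamma(p_{5aj})$.

\begin{claim}
\label{cl:order}
After replacing $g$ by $-g$ if necessary, we have $3.9\leq\zeta_{j+1}-\zeta_j\leq 5+\varepsilon$ for $-2e_r\leq j<J$, and the center of every head lies at or beyond $\zeta_J+3.9$.
\end{claim}

\begin{proof}
Take any two distinct sets among the walls and heads, and let their centers be $\delta$ apart. Their hairs lie in an interval of length $\delta+4+2\varepsilon$. By (P2), $7.96m=8\omega\leq m(\delta+4)+1$, and so $\delta\geq 3.9$.

By (P1), $|\zeta_{j+1}-\zeta_j|\leq 5+\varepsilon$. If $\zeta_{j-1}$ and $\zeta_{j+1}$ were on the same side of $\zeta_j$, they would be at most $1.1+\varepsilon$ apart. Hence the sequence is monotone, and we may assume that it increases.

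The center of a head cannot lie between $\zeta_j$ and $\zeta_{j+1}$, as $5+\varepsilon<2\cdot 3.9$. Its distance in $H$ from $p_0$ is at most $(5e_r+1)a$. It therefore lies at or beyond $\zeta_0-5e_r-1-\varepsilon$, which is larger than $\zeta_0-7.8e_r\geq\zeta_{-2e_r}$. So it lies to the right of $\zeta_J$, by at least $3.9$.
\end{proof}

\begin{claim}
\label{cl:room}
Let $I\subseteq[\zeta_1-3,\zeta_J+3]$ be a closed interval of length $x$. The hair vertices in $I$ have mass at most $(\omega+5)x+1/20$.
\end{claim}

\begin{proof}
By (P1), $\gamma(q_{i,0})\leq\zeta_0+0.5+\varepsilon<\zeta_1-3$. The center of the head of thread $i$ lies to the right of $I$. So the thread has a subpath whose ends lie on opposite sides of $I$ and whose inner vertices lie in $I$. By (R1), this subpath has more than $ax-m$ edges, so its inner vertices have mass at least $x-\varepsilon$. This holds for all $r$ threads. By (P2), the mass that is left for hairs is at most
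\[
mx+\varepsilon-r(x-\varepsilon)=(\omega+5)x+(r+1)\varepsilon. \qedhere
\]
\end{proof}

\begin{claim}
\label{cl:wall}
For $1\leq j\leq J$, no center of a knot lies in $[\zeta_j-1.5,\zeta_j+1.5]$.
\end{claim}

\begin{proof}
Otherwise, the interval $[\zeta_j-2-\varepsilon,\zeta_j+2+\varepsilon]$ contains the hairs of wall $j$ and of this knot. These have mass at least $4\omega+50$. Claim~\ref{cl:room} allows only $(\omega+5)(4+2\varepsilon)+1/20<4\omega+21$.
\end{proof}

For $1\leq j\leq J$, let $\sigma_i(j)$ be the smallest $h$ with $\gamma(y_{i,h})>\zeta_j$. It exists, because the center of the last knot is within $2.5+\varepsilon$ of the center of the head. Also $\sigma_i(j)\geq 1$, because $\gamma(y_{i,0})\leq\zeta_0+3+\varepsilon<\zeta_1$.

\begin{claim}
\label{cl:skip}
For $1\leq j<J$, the center of knot $\sigma_i(j)$ of thread $i$ lies strictly between $\zeta_j$ and $\zeta_{j+1}$, and $\sigma_i(j+1)\geq\sigma_i(j)+1$.
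\end{claim}

\begin{proof}
Let $h=\sigma_i(j)$. We have $\gamma(y_{i,h-1})\leq\zeta_j$, and so $\gamma(y_{i,h-1})<\zeta_j-1.5$ by Claim~\ref{cl:wall}. By (P1), $\gamma(y_{i,h})<\zeta_j+3.5+\varepsilon<\zeta_{j+1}$. Thus the centers of the knots $0,\ldots,h$ all lie to the left of $\zeta_{j+1}$.
\end{proof}

\begin{claim}
\label{cl:check}
Let gap $j$ be a check gap. The $r$ knots $\sigma_1(j),\ldots,\sigma_r(j)$, of threads $1,\ldots,r$ respectively, have at most one mark in total.
\end{claim}

\begin{proof}
The interval $I=[\zeta_j-2-\varepsilon,\zeta_{j+1}+2+\varepsilon]$ has length at most $9+3\varepsilon$. It contains the hairs of walls $j$ and $j+1$, and by Claim~\ref{cl:skip} those of the $r$ knots. The hairs of gap $j$ lie within $3+\varepsilon$ of both $\zeta_j$ and $\zeta_{j+1}$, so they are in $I$ as well. With two or more marks, these hairs have mass at least
\[
8\omega+\bigl(\omega-50(r+1)\bigr)+50(r+2)=9\omega+50.
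\]
Claim~\ref{cl:room} allows only $(\omega+5)(9+3\varepsilon)+1/20<9\omega+46$.
\end{proof}

For $1\leq t\leq T+1$, set $c_i(t)=\sigma_i(j_t)-j_t$. By Claim~\ref{cl:skip} and $\sigma_i(1)\geq1$, these values are nonnegative and nondecreasing in $t$. Every knot beyond $j_{T+1}+n$ has two marks, so Claim~\ref{cl:check} gives $c_i(T+1)\leq n$. Suppose that a check $s_t=(i,i',\alpha,\alpha')$ has $c_i(t)=\alpha$ and $c_{i'}(t)=\alpha'$. Then both of its marks are on the knots $\sigma_1(j_t),\ldots,\sigma_r(j_t)$, contrary to Claim~\ref{cl:check}. So the machine accepts.
\end{proof}

\begin{lemma}
\label{lem:treecomplete}
If the machine accepts, then $H$ has a linear ordering of bandwidth at most $m-2$ that starts with the root.
\end{lemma}

\begin{proof}
Take accepting values $c_i(t)$, and put $c_i(0)=0$ and $c_i(T+1)=c_i(T)$. There are $rn$ gaps strictly between gaps $j_{t-1}$ and $j_t$. For each $i$, we assign $c_i(t)-c_i(t-1)$ of them to thread $i$ as its \emph{fold gaps}, such that no gap is assigned twice. We use rounds with $m-2=r+3+\omega$ lanes.

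\paragraph{Floor and threads}
Place $p_x$ in lane 1 of round $x$. Thread $i$ starts in round 0, and runs in lane $i+1$, advancing one round per vertex. The only exception occurs when it has placed a vertex in round $x=\max Z_j$, for one of its fold gaps $j$. Its next $5a$ vertices then form a \emph{fold}. The first half of the fold goes to lane $r+2$ of the rounds $x,x-1,\ldots,x-5a/2+1$. The second half goes to lane $r+3$ of the same rounds, in increasing order. The thread then continues in lane $i+1$ of round $x+1$.

Different folds use disjoint sets of rounds. All edges of the skeleton have length at most $m-2$; the edges of the path $p_0,q_{1,0},\ldots,q_{r,0}$ lie inside round~0.

A fold consists of $4a$ vertices without hair, followed by one knot, which is placed in the rounds of $Z_j$. Each fold delays the rest of the thread by exactly $5a$ rounds. Hence every knot occupies the rounds of some zone $Z_j$, and such a zone receives at most $r+1$ knots. The zone $Z_{j_t}$ receives exactly knot $j_t+c_i(t)$ of each thread $i$. The head of thread $i$ occupies the rounds of $A_{e_i-c_i(T)}$. The $r$ indices $e_i-c_i(T)$ are distinct and larger than $J$.

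\paragraph{Hairs}
Each hair goes to the round of its skeleton vertex, in the last $\omega$ lanes. We verify that there is room.
\begin{itemize}
\item A round in a zone $A_j$ receives at most one hair, of length $\omega$, from a wall or a head.
\item In a zone $Z_{j_t}$ with $1\leq t\leq T$, the knots can only have marks from $s_t$, and they do not have both. In $Z_{j_{T+1}}$ they have no marks. A round in one of these zones thus receives at most $\omega-50(r+1)+50r+50=\omega$ hair vertices.
\item A round in any other zone $Z_j$ receives at most $150(r+1)\leq\omega$ hair vertices.
\end{itemize}
The root has the smallest position. Closing up the unused positions gives the required ordering.
\end{proof}

Theorem~\ref{thm:tree} follows from Lemmas~\ref{lem:treesound} and~\ref{lem:treecomplete}.

\section{Topological bandwidth of cacti}
\label{sec:cacti}

We now enclose a tree in a cactus that almost completely prevents it from being subdivided.

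\begin{theorem}
\label{thm:frame}
Let $m\geq 3$ and $k=4m$. Let $H$ be a tree of maximum degree at most four, with a root of degree at most three. In $O(m+\log|V(H)|)$ space, one can construct a cactus $G$ of maximum degree four, with $2^{O(m)}|V(H)|$ vertices, such that the following holds.
\begin{enumerate}
\item If $H$ has a linear ordering of bandwidth at most $m-2$ that starts with the root, then ${\rm tb}(G)\leq k$.
\item If ${\rm tb}(G)\leq k$, then $H$ has an $m$-relaxed layout.
\end{enumerate}
\end{theorem}

In this section, rounds have $k$ lanes. A \emph{window} is a set of $k$ consecutive integers. In a layout of bandwidth at most $k$, no edge jumps over a window. We use this in the following form.
\begin{itemize}
\item[$(*)$] A connected subgraph that has a vertex at a position $\leq\max W$ and a vertex at a position $\geq\min W$ has a vertex in the window $W$.
\end{itemize}

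Let $B_1$ be a single vertex, which is its root. The tree $B_{j+1}$ consists of a path $x_1x_2x_3$ and three copies of $B_j$, where $x_s$ is adjacent to the root of the $s$th copy. Its root is $x_3$. The tree $B_j$ has fewer than $3^j$ vertices and maximum degree at most three, and its root has degree at most two.

\begin{lemma}
\label{lem:trees}
Let $1\leq j\leq k$.
\begin{enumerate}
\item[(a)] In each layout of bandwidth at most $k$ of a subdivision of $B_j$, some window contains at least $j$ vertices.
\item[(b)] For any $j$ lanes, some subdivision of $B_j$ has a layout of bandwidth at most $k$ that uses only these lanes.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are trivial for $j=1$, and we use induction.

(a) For each of the three subdivided copies of $B_j$, take a window with $j$ of its vertices. Order these windows by their left ends, and let $W$ be the middle one. Deleting the copy that belongs to $W$ leaves a connected graph. By $(*)$, this graph has a vertex in $W$.

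(b) Lay out the three copies in $j$ of the lanes, in three successive ranges of rounds. Put $x_s$ in the remaining lane, in the round of the root of the $s$th copy. Subdivide $x_1x_2$ and $x_2x_3$ once for each round in between, using that lane.
\end{proof}

Set $R=2m$, $N=|V(H)|+2m$, and $M=2k(RN+1)$. Note that $k=2R$. The graph $G$ has the following parts.
\begin{itemize}
\item For $1\leq i\leq R$, we have a \emph{necklace} $C_i$, with a \emph{column} for each $t$, $-M<t\leq 2N+M$. If $1\leq t\leq 2N$ and $t-i$ is odd, then column $t$ is a single vertex, called a \emph{hub}. Otherwise it consists of two vertices $u_{i,t}$ and $v_{i,t}$. One path runs through all columns in order, using the hubs and the vertices $u_{i,t}$. A second path does the same with the hubs and the vertices $v_{i,t}$. We also add the edge $u_{i,t}v_{i,t}$ in the first and in the last column.

Thus $C_i$ is a chain of $N+1$ cycles, in which consecutive cycles share one of the $N$ hubs. We call the first and the last cycle the \emph{end cycles}.
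\item For $i<R$, each vertex $u_{i,t}$ with $t\leq 0$ or $t>2N$ is made adjacent to the root of its own copy of $B_{k-2i}$. An end cycle together with the $M$ trees attached to it is a \emph{barrier}. The barriers of $C_R$ are just its end cycles.
\item For $1\leq i<R$, we add the \emph{link} $v_{i,i+2}\,u_{i+1,i+1}$. Its ends are not in barriers.
\item We add $H$, and make its root adjacent to $u_{R,2}$.
\item We add a \emph{filler path} with $(2m-1)N-(m-1)-|V(H)|$ vertices, and make its first vertex adjacent to $v_{R,2}$.
\end{itemize}
All cycles of $G$ lie in the necklaces, so $G$ is a cactus. Its maximum degree is four, and it has $2^{O(m)}|V(H)|$ vertices. A vertex can be named by a constant number of counters and a word of length $O(k)$. This gives the bound on the space.

\paragraph{Some intuition}
The barriers of $C_i$ trap everything that is attached further inside. As a result, all $R$ necklaces pass over $H$ and the filler path. A necklace normally needs two positions in every window, and $k=2R$. So there is room for other vertices only where a necklace gets by with one position, and it can do so only at a hub. The total room is therefore bounded in terms of the number of hubs, whatever the length of the layout. The tree $H$ and the filler path use all but $m-1$ positions of this room.

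\begin{lemma}
\label{lem:framecomplete}
If $H$ has a linear ordering of bandwidth at most $m-2$ that starts with the root, then ${\rm tb}(G)\leq k$.
\end{lemma}

\begin{proof}
The layout has a left, a central and a right part. Only edges with an end outside the central part are subdivided.

\paragraph{The central part}
This part consists of consecutive blocks of positions
\[
S_1,F_1,S_2,F_2,\ldots,F_{2N-1},S_{2N}.
\]
Block $S_t$ holds column $t$ of $C_1,\ldots,C_R$, in this order, with $u_{i,t}$ before $v_{i,t}$. Half of these columns are hubs, so $|S_t|=3m$. Block $F_t$ has $m$ positions if $t$ is odd, and $m-1$ positions if $t$ is even.

For $1\leq j\leq m$, the necklaces $C_{2j-1}$ and $C_{2j}$ share the $j$th triple of positions of $S_t$, as follows.
\begin{center}
\begin{tabular}{l|ccc}
$t$ odd & $u_{2j-1,t}$ & $v_{2j-1,t}$ & hub of $C_{2j}$\\
$t$ even & hub of $C_{2j-1}$ & $u_{2j,t}$ & $v_{2j,t}$
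\end{tabular}
\end{center}
If $t$ is odd, then $S_{t+1}$ starts $k$ positions after $S_t$, and no necklace edge from $S_t$ to $S_{t+1}$ goes to a later place in the triple. If $t$ is even, then $S_{t+1}$ starts $k-1$ positions after $S_t$, and such an edge goes at most one place later. So all these edges have length at most $k$. The link $v_{i,i+2}u_{i+1,i+1}$ is shorter than the edge from the hub of $C_i$ in $S_{i+1}$ to $v_{i,i+2}$.

\paragraph{The tree and the filler path}
Cut the given ordering of $H$ into groups of $m-2$ consecutive vertices, where the last group may be smaller. Put the $t$th group, in order, at the start of $F_t$. An edge of $H$ stays inside one block, or goes from the $\ell$th position of $F_t$ to the $\ell'$th position of $F_{t+1}$ with $\ell'\leq\ell$. As $F_{t+1}$ starts at most $k$ positions after $F_t$, the edge has length at most $k$.

The blocks $F_t$ have $Nm+(N-1)(m-1)=(2m-1)N-(m-1)$ positions in total. The filler path thus fits exactly in the remaining ones, and we place it there from left to right. It uses the $(m-1)$st position of every $F_t$, so its edges have length at most $k$. The root of $H$ and the first filler vertex lie in $F_1$, and hence within distance $k$ of their neighbors in $S_2$.

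\paragraph{The left and right parts}
Both parts consist of whole rounds, which we count separately in each part. The last round of the left part directly precedes $S_1$. The first round of the right part directly follows $S_{2N}$. The two paths of $C_i$ use lanes $2i-1$ (for the vertices $u_{i,t}$) and $2i$ (for the vertices $v_{i,t}$).

In the left part, we treat $i=1,\ldots,R$ in this order, each in a new range of rounds. For $i<R$, we lay out the trees at $u_{i,-M+1},\ldots,u_{i,0}$ one after the other in the lanes $2i+1,\ldots,k$, by Lemma~\ref{lem:trees}(b). We put column $t$ of $C_i$ in the round of the root of the tree at $u_{i,t}$. For $i=R$, we use one round per column. From the first column of $C_i$ to the end of the left part, we fill the other positions in lanes $2i-1$ and $2i$ with subdivision vertices of the two paths. The only trees that use these lanes belong to necklaces $C_l$ with $l<i$, and they lie in earlier rounds. The right part is built in the same way, with the order of the rounds reversed.

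It remains to check the edges between the parts. At most $2(i-1)$ vertices precede the column of $C_i$ in $S_1$. At most $2(R-i)$ vertices follow its column in $S_{2N}$. So the edges that join these columns to lanes $2i-1$ and $2i$ of the neighboring round have length at most $2R=k$.
\end{proof}

\begin{lemma}
\label{lem:framesound}
If ${\rm tb}(G)\leq k$, then $H$ has an $m$-relaxed layout.
\end{lemma}

\begin{proof}
Let $f$ be a layout of bandwidth at most $k$ of a subdivision $G^*$ of $G$. For a subgraph $X$ of $G$, we write $X^*$ for its subdivision in $G^*$. Let $Y$ be the set of vertices of $G^*$ that come from $H$, from the filler path, or from subdividing the two edges that attach these to $C_R$. Thus $Y$ has $(2m-1)N-(m-1)$ vertices of $G$, and possibly some subdivision vertices.

A subgraph \emph{spans} a window $W$ if it has a vertex to the left of $W$ and a vertex to the right of $W$. A vertex of $C_i^*$ is \emph{alone} in $W$ if $C_i^*$ spans $W$ and has no other vertex in $W$.

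\begin{claim}
\label{cl:alone}
Only hubs can be alone in a window, and each hub is alone in at most $k-2$ windows.
\end{claim}

\begin{proof}
Let $x\in V(C_i^*)$ be alone in $W$. As $C_i^*$ is 2-edge-connected, at least two of its edges have exactly one end to the left of $W$. These edges do not jump over $W$, so they end in $x$. Hence $x$ has two neighbors in $C_i^*$ to the left of $W$, and likewise two to the right. So $x$ is a hub. Moreover, $f(x)-k\leq\min W-2$ and $f(x)+k\geq\max W+2$. This means that $f(x)-k+2\leq\min W\leq f(x)-1$.
\end{proof}

\begin{claim}
\label{cl:nest}
There is an interval $\Omega$ of integers that contains $Y$, such that every $C_i^*$ spans every window that meets $\Omega$.
\end{claim}

\begin{proof}
Let $G_1=G$. For $i>1$, let $G_i$ be the component that contains $C_i$ after deleting the link between $C_{i-1}$ and $C_i$. We construct intervals ${\bf Z}=\Omega_0\supseteq\Omega_1\supseteq\cdots\supseteq\Omega_R$ such that, for each $i\geq 1$:
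\begin{itemize}
\item $\Omega_i$ contains all vertices of $G_i^*$ outside the two subdivided barriers of $C_i$;
\item $C_i^*$ spans every window that meets $\Omega_i$.
\end{itemize}
Then $\Omega=\Omega_R$ is as required. Suppose that $\Omega_0,\ldots,\Omega_{i-1}$ have been constructed. Then $G_i^*$ lies in $\Omega_{i-1}$.

Let $L$ be the barrier of $C_i$ at its first column, and let $X$ be its end cycle. For each of the $M$ vertices $u=u_{i,t}$ with $t\leq0$, let $T_u$ consist of $u$, the subdivided tree at $u$, and the subdivided edge that joins them. For $i=R$, let $T_u$ be just $u$. The graphs $T_u$ are connected and pairwise disjoint. By Lemma~\ref{lem:trees}(a), there is a window $W_u$ that meets $T_u$ and contains at least $k-2i$ vertices of $T_u-u$.

We show that some $W_u$ contains no hub and is spanned by $X^*$. If $W_u$ contains a given hub, then $T_u$ has a vertex within distance $k-1$ of that hub. This happens for at most $2k-1$ vertices $u$. Next, let $\alpha$ be the smallest position of $X^*$. If $X^*$ has no vertex to the left of $W_u$, then $T_u$ has a vertex at a position $\leq\alpha+k-1$. Also $f(u)\geq\alpha$. By $(*)$, $T_u$ meets the window that starts at $\alpha$, and this happens for at most $k$ vertices $u$. The right side is symmetric. In total, we exclude at most $(2k-1)RN+2k<M$ vertices $u$.

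Let $W=W_u$ for a vertex $u$ that is not excluded. As $W$ meets $\Omega_{i-1}$, it is spanned by $C_1^*,\ldots,C_{i-1}^*$. By $(*)$ and Claim~\ref{cl:alone}, it contains two vertices of each of them. It contains two vertices of the cycle $X^*$, since $X^*$ spans it. With the $k-2i$ vertices of $T_u-u$, we have accounted for all $k$ positions of $W$. So $G_i^*-V(L^*)$ avoids $W$. This graph is connected, and hence lies on one side of $W$.

In the same way, the other barrier $L'$ of $C_i$ gives a window $W'$ that is spanned by its subdivided end cycle, such that $G_i^*-V(L'^*)$ lies on one side of $W'$. The graph $G_i^*-V(L^*)$ contains $L'^*$, which spans $W'$. So $W'$ lies entirely on the same side of $W$ as $G_i^*-V(L^*)$. Symmetrically, $W$ lies on the same side of $W'$ as $G_i^*-V(L'^*)$.

Let $\Omega_i$ be the set of integers strictly between $W$ and $W'$. By the above, it contains all vertices of $G_i^*$ outside $L^*$ and $L'^*$. Both windows meet $\Omega_{i-1}$, so $\Omega_i\subseteq\Omega_{i-1}$. Finally, $C_i^*$ spans both $W$ and $W'$, and thus every window that meets $\Omega_i$.
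\end{proof}

\begin{claim}
\label{cl:budget}
$Y$ contains at most $m-1$ subdivision vertices.
\end{claim}

\begin{proof}
For a window $W$ that meets $\Omega$, let $\lambda(W)$ be the number of hubs that are alone in $W$. By Claims~\ref{cl:alone} and~\ref{cl:nest}, the subdivided necklaces take at least $2R-\lambda(W)=k-\lambda(W)$ positions of $W$. So $W$ contains at most $\lambda(W)$ vertices of $Y$.

We sum this over all windows that meet $\Omega$. Each vertex of $Y$ is counted $k$ times, and each of the $RN$ hubs at most $k-2$ times. Hence $k|Y|\leq(k-2)RN$. As $k=2R=4m$, this gives $|Y|\leq(2m-1)N$.
\end{proof}

\begin{claim}
\label{cl:density}
Any $2k$ consecutive positions contain at most $2m$ vertices of $Y$.
\end{claim}

\begin{proof}
Split the positions into two windows. We may assume that one of them meets $\Omega$. Then each $C_i^*$ has vertices on both sides of the boundary between the two windows, and so at least two of its edges cross this boundary. These edges have at least three ends in total, all among the $2k$ positions. This leaves at most $2k-3R=2m$ positions for $Y$.
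\end{proof}

Define $g(v)=f(v)/k$ for $v\in V(H)$. By Claim~\ref{cl:budget},
\[
|g(v)-g(w)|\leq{\rm dist}_{H^*}(v,w)\leq{\rm dist}_H(v,w)+m-1,
\]
so (R1) holds. A closed interval of length $x$ corresponds to at most $\lfloor kx\rfloor+1$ consecutive positions. These are covered by at most $x/2+1$ sets of $2k$ consecutive positions. By Claim~\ref{cl:density}, they contain at most $m(x+2)$ vertices of $H$, so (R2) holds.
\end{proof}

Lemmas~\ref{lem:framecomplete} and~\ref{lem:framesound} prove Theorem~\ref{thm:frame}.

\section{Completeness and further consequences}
\label{sec:main}

\begin{lemma}
\label{lem:member}
{\sc Topological Bandwidth} belongs to XNLP.
\end{lemma}

\begin{proof}
Connectivity can be tested in logarithmic space~\cite{Reingold}, so we can treat the components one at a time. Let $G$ be connected, with $n$ vertices.

\paragraph{Size of the subdivision}
Suppose that ${\rm tb}(G)\leq k$. Take a subdivision with the fewest vertices that has a linear ordering of bandwidth at most $k$. Every subdivision vertex has one neighbor on each side, since otherwise we could suppress it. So each edge of $G$ becomes a monotone path.

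Consider a run of at least $k^k+k$ consecutive subdivision vertices, and label each with the edge of $G$ that it subdivides. An edge that occurs in the run passes over the whole run, so it occurs in every window inside the run. Hence at most $k$ labels occur, and two of these windows carry the same sequence of labels. Delete the positions from the start of the first of them up to, but not including, the start of the second. Consecutive vertices of each subdivided edge are still at most $k$ apart, which contradicts minimality. So no such run exists, and the subdivision has at most $n(k^k+k)$ vertices.

\paragraph{The algorithm}
Direct each edge of $G$ towards its end with the larger number. The algorithm guesses a sequence of at most $n(k^k+k)$ nodes, each labelled with a vertex or an edge of $G$. For each new node, it guesses arcs between that node and the preceding $k$ nodes, at most one per pair. Each arc is labelled with an edge of $G$. The algorithm verifies the following.
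\begin{itemize}
\item A node labelled with an edge $e$ has one incoming and one outgoing arc, both labelled $e$, and no other arcs.
\item A node labelled with a vertex $v$ has one arc labelled $e$ for each edge $e$ at $v$, and no other arcs. This arc is outgoing if and only if $v$ is the tail of $e$.
\item Exactly $n$ nodes are labelled with vertices.
\end{itemize}
For this, it stores the last $k+1$ nodes with their arcs, and a few counters. That takes $O(k^2\log(n+k))$ bits, and the time is $f(k)n^{O(1)}$.

If ${\rm tb}(G)\leq k$, then some guess succeeds. Conversely, suppose that a guess succeeds. From a node labelled $v$, the arcs labelled $e=vw$ form a path to a node labelled $w$. As $G$ is connected, every vertex occurs as a label. By the count, it occurs exactly once. So the guessed graph contains a subdivision of $G$, and the sequence is a layout of bandwidth at most $k$.
\end{proof}

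\begin{theorem}
\label{thm:main}
{\sc Topological Bandwidth} is XNLP-complete, also when restricted to cacti of maximum degree four. In particular, it is $W[t]$-hard for all $t$ on these graphs.
\end{theorem}

\begin{proof}
Given a machine with $r$ counters, apply Theorem~\ref{thm:tree} and then Theorem~\ref{thm:frame}. We obtain a cactus $G$ of maximum degree four and $k=800(r+5)$, such that ${\rm tb}(G)\leq k$ if and only if the machine accepts. The composition uses space linear in $r$ plus the logarithm of the input size. Now use Theorem~\ref{thm:nnccm} and Lemma~\ref{lem:member}.
\end{proof}

\begin{theorem}
\label{thm:eth}
Unless ETH fails, there is no computable function $f$ such that {\sc Topological Bandwidth} can be solved in $f(k)|G|^{o(k)}$ time on cacti of maximum degree four.
\end{theorem}

\begin{proof}
Under ETH, there is no $f(r)n^{o(r)}$ time algorithm that decides whether a graph on the vertices $0,\ldots,n$ has a clique of size $r$~\cite{CHKX}. Given such a graph, list all checks $(i,i',\alpha,\alpha')$ with $1\leq i<i'\leq r$ for which $\alpha$ and $\alpha'$ are equal or nonadjacent. Repeat this list $rn+1$ times.

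A clique of size $r$ gives constant accepting counter values. Conversely, the counters increase at most $rn$ times in total. In an accepting computation, they are therefore constant during one copy of the list, and their values form a clique of size $r$.

The reduction of Theorem~\ref{thm:main} turns this machine into a cactus with $2^{O(r)}n^{O(1)}$ vertices, with $k=O(r)$. The theorem follows.
\end{proof}

The trees $B_j$ are the only parts of $G$ of exponential size. They can be avoided if larger degrees are allowed.

\begin{theorem}
{\sc Topological Bandwidth} is NP-hard, and XNLP-complete with parameter $k$, on cacti of pathwidth at most six.
\end{theorem}

\begin{proof}
Replace $B_j$ by the star with $2j-1$ leaves, rooted at its center. Lemma~\ref{lem:trees} still holds. For (a), the center has $j$ neighbors on one side, and these lie in one window. For (b), use two rounds, and put the center in the highest of the $j$ lanes of the first round. Lemmas~\ref{lem:framecomplete} and~\ref{lem:framesound} use no other property of $B_j$. The reduction from {\sc Clique} in the previous proof now takes polynomial time.

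A necklace with its stars has pathwidth at most three. So does $H$: deleting the path $p_0,q_{1,0},\ldots,q_{r,0}$ leaves paths with hairs, which have pathwidth at most two. Concatenate path decompositions of the necklaces, in order, of $H$, and of the filler path. Add to the bags of each necklace its ends of links. Add $u_{R,2}$ and $v_{R,2}$ to the bags of $C_R$, of $H$ and of the filler path. Between consecutive necklaces, insert a bag with the ends of their link. No bag has more than seven vertices.
\end{proof}

Finally, we record why long chains of cycles are needed. The \emph{Robertson chain} of length $\ell$ is a path with $\ell$ edges in which every edge is doubled. Liu and Thomas~\cite[Theorem 1.3]{LT} proved that, for fixed $w$ and $\ell$, the graphs of treewidth at most $w$ without this chain as a topological minor are well-quasi-ordered by the topological minor relation. The following is a standard consequence, which we do not claim as new.

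\begin{proposition}
\label{prop:fpt}
For each $\ell$, {\sc Topological Bandwidth} is non-uniformly fixed parameter tractable on graphs without the Robertson chain of length $\ell$ as a topological minor.
\end{proposition}

\begin{proof}
The graphs with ${\rm tb}(G)\leq k$ are closed under topological minors, and have treewidth at most $k$. So we first test whether the treewidth is at most $k$~\cite{Bod96}. By \cite{LT}, the remaining no-instances have finitely many minimal elements. We test for each of them in cubic time whether it is a topological minor of $G$~\cite{GKMW}.
\end{proof}

Forests are covered by $\ell=1$, and graphs of maximum degree three by $\ell=2$.

\section{Conclusions}
\label{sec:concl}
Allowing subdivisions does not make {\sc Bandwidth} fixed parameter tractable, unless the $W$-hierarchy collapses to FPT. The problem stays XNLP-complete, and under ETH the exponent of its running time must stay linear in $k$. The hardness appears as soon as we allow treewidth two and maximum degree four.

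Some questions remain. Our barriers have either exponential size or large degree, so we have not shown NP-hardness for cacti of maximum degree four. We also do not know whether the topological bandwidth of an arbitrary tree can be computed in polynomial time. Finally, the count in Claim~\ref{cl:budget} needs the exact equality $k=2R$, so the reduction says nothing about approximation. Is there a fixed parameter algorithm that approximates topological bandwidth within a constant factor on general graphs?

\end{document}
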